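\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\RG}{\mathcal R_\Gamma}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pos}[1]{[#1]^+}
\newcommand{\T}{^{\mathsf T}}
\numberwithin{equation}{section}
\begin{document}

\title{Piecewise-polynomial and semialgebraic invariants\\ of matrix mutation in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every \(n\ge3\) we find all polynomials that occur, on a Zariski dense piece, in a piecewise-polynomial mutation invariant of real or integer \(n\)-quivers. They are generated by the Pfaffian and, in the absence of vortices, the coefficients of the Alexander polynomial. For \(n\ge4\) we also prove that a semialgebraic invariant of real \(n\)-quivers is a function of the determinant at all its points of continuity.
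\end{abstract}

\section{Statement of the results}\label{sec:main}
Matrix mutation is the operation by which Fomin and Zelevinsky pass from one exchange matrix of a cluster algebra to the next \cite{FZ}. We ask which functions given by finitely many formulas it preserves. Throughout, \(n\ge3\), \(V\) is the space of real skew-symmetric \(n\times n\) matrices \(X=(x_{ij})\), \(N=\dim V\), and \(\A\) is the ring of polynomials on \(V\). We write \(\Pf\) for the Pfaffian and put \(\Pf=0\) when \(n\) is odd.

The case \(n=4\) was studied by Chelnokov. He showed first that one polynomial per orthant yields only polynomials in the determinant \cite{Ch1}. He then took finite partitions of \(V\) into pieces with \(S\subseteq\overline{\Int S}\), and expressed the polynomial on each piece through \(\Pf\) and one further generator \(K_\Gamma\) \cite[Theorem~1.1]{Ch2}. We extend this theorem to all \(n\), to arbitrary pieces, and to functions defined only on a subset such as the integer matrices. We show that the resulting list is exact. For \(n\ge4\) we then prove that only the Pfaffian survives when \(V\) is divided into semialgebraic pieces. This last statement goes beyond \cite{Ch2} already for \(n=4\).

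Write \(i\to j\) if \(x_{ij}>0\). The open orthants \(O_\Gamma\) of \(V\) are then indexed by tournaments \(\Gamma\). Four vertices form a \emph{vortex} if three of them span a directed triangle and the three arrows at the remaining one are all incoming or all outgoing. A tournament without vortices is \emph{admissible}. In that case the in-neighbors of a vertex \(k\) are linearly ordered by the arrows, and so are its out-neighbors. Let \(<_k\) be the order that lists the in-neighbors, then \(k\), then the out-neighbors. Put \(U_{ii}=1\), \(U_{ij}=-x_{ij}\) for \(i<_kj\), and \(U_{ij}=0\) otherwise. The polynomial \(\det(U+yU\T)\) is palindromic, so it has a unique expansion
\begin{equation}\label{eq:alpha}
 \det(U+yU\T)=\sum_{0\le r\le n/2}\alpha_r^\Gamma\,(-y)^r(1+y)^{n-2r},\qquad \alpha_r^\Gamma\in\A .
\end{equation}
It does not depend on \(k\) (Lemma~\ref{le:circle}). Up to signs it is the Alexander polynomial of Fomin and Neville \cite{FN}. We have \(\alpha_0^\Gamma=1\), and \(\alpha^\Gamma_{n/2}=\Pf^2\) for even \(n\). Let \(\alpha^\Gamma\) be the list of the \(\alpha_r^\Gamma\) with \(0<r<n/2\), and set
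\[
 \RG=\R[\Pf,\alpha^\Gamma]\ \text{ if \(\Gamma\) is admissible},\qquad
 \RG=\R[\Pf]\ \text{ if \(\Gamma\) contains a vortex}.
\]
For \(n=4\) the list \(\alpha^\Gamma\) consists of \(K_\Gamma\) alone.

Let \(\Omega\subseteq V\) be any set stable under mutations. A \emph{finite-piece invariant} on \(\Omega\) is a mutation-invariant function \(F\colon\Omega\to\R\) together with a finite partition of \(\Omega\), such that on each piece \(S\) the function agrees with a rational function \(P_S\) whose denominator has no zero on \(S\). We call \(P_S\) a \emph{branch}. The pieces are arbitrary sets. After subdividing them we assume that each \(x_{ij}\) has constant sign, possibly zero, on each piece.

A piece is \emph{essential} if it is Zariski dense in \(V\); it then lies in an open orthant \(O_{\Gamma(S)}\). The other pieces lie in one algebraic hypersurface, and \(F\) does not determine their branches. The essential pieces are the vertices of the \emph{transition graph} of Definition~\ref{def:graph}.

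\begin{thm}[Branches in every rank]\label{th:main}
Let \(\mathcal C\) be a connected component of the transition graph of a finite-piece invariant on \(\Omega\).
\begin{enumerate}
\item If \(\Gamma(S)\) contains a vortex for some \(S\in\mathcal C\), then all branches on \(\mathcal C\) lie in \(\R(\Pf)\). For odd \(n\) they are equal to one constant.
\item Otherwise \(P_S\in\R(\Pf,\alpha^{\Gamma(S)})\) for all \(S\in\mathcal C\).
\end{enumerate}
A polynomial branch is a polynomial in the listed generators. The expressions for two adjacent branches differ by the substitution \(\Pf\mapsto-\Pf\).
\end{thm}

The theorem of \cite{Ch2} follows on taking \(n=4\) and \(\Omega=V\). Integer quivers are another choice of \(\Omega\). So are the integer matrices with a fixed skew-symmetrizer, since conjugation by a positive diagonal matrix commutes with mutation.

\begin{thm}[Every listed polynomial occurs]\label{th:sharp}
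For every tournament \(\Gamma\) and every \(P\in\RG\) there is a finite-piece invariant on \(V\), with polynomial branches and with pieces satisfying \(S\subseteq\overline{\Int S}\), that equals \(P\) on an open subset of \(O_\Gamma\) whose integer points are Zariski dense.
\end{thm}

\begin{thm}[Semialgebraic invariants]\label{th:tame}
Let \(n\ge4\). Let \(F\colon V\to\R\) be mutation-invariant and semialgebraic or, more generally, definable in an o-minimal expansion of the real field. If \(F\) is continuous at \(X\) and at \(X'\), and \(\det X=\det X'\), then \(F(X)=F(X')\).
\end{thm}

Such a function is continuous on a dense open set. On that set it is therefore a function of the determinant, and a constant if \(n\) is odd. The bound \(n\ge4\) is needed because of the Markov constant in rank three \cite{BBH}. Armstrong-Williams, Hirst, Jackson and Lee proved that one particular property of integer quivers, mutation-acyclicity, has no semialgebraic criterion for \(n\ge4\) \cite{AHJL}. Theorem~\ref{th:tame} applies to all invariant properties at once, but it assumes invariance on real matrices. We do not claim it for functions that are invariant on integer matrices only.

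The transition graph, the use of alternating mutations and the differential equations for \(n=4\) come from \cite{Ch2}. We add three ingredients. Two alternating mutations embed in a continuous flow (Section~\ref{sec:flow}). A single commutator at a vortex enlarges the Lie algebra \(\mathfrak{so}_n\) of linear parts of these flows to \(\mathfrak{sl}_n\) (Section~\ref{sec:vortex}). Finally, the flows lead from any point of rank at least four in an open orthant to a vortex (Section~\ref{sec:steer}).

\section{Dense transitions}\label{sec:graph}
Let \(\pos r=\max(r,0)\). The mutation \(\mu_k\) changes the signs in row and column \(k\), and replaces each other entry \(x_{ij}\) by
\[
 x_{ij}+\pos{x_{ik}}\pos{x_{kj}}-\pos{-x_{ik}}\pos{-x_{kj}} .
\]
It is an involutive homeomorphism of \(V\). On each open orthant it agrees with a polynomial automorphism of \(V\), which we call its \emph{formula} there.

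\begin{defn}[Transition graph]\label{def:graph}
Essential pieces \(S,S'\) are joined by an edge labelled \(k\) if \(S\cap\mu_k^{-1}(S')\) is Zariski dense in \(V\).
\end{defn}
Polynomial automorphisms preserve Zariski density, so the relation is symmetric. If \(\psi\) is the formula of \(\mu_k\) on \(S\), then
\begin{equation}\label{eq:edge}
 P_S=P_{S'}\circ\psi ,
\end{equation}
because these rational functions agree on a Zariski dense set.

\begin{lem}[Mutation as a change of basis]\label{le:pf}
The matrix of the form \(x(u,v)=u\T Xv\) in the basis
\begin{equation}\label{eq:basis}
 e_k'=-e_k,\qquad e_i'=e_i+\pos{x_{ik}}e_k\quad(i\ne k)
\end{equation}
is \(\mu_kX\). Hence \(\mu_k\) negates the Pfaffian of every principal submatrix containing \(k\).
\end{lem}
\begin{proof}
This is well known. For \(i,j\ne k\) we get \(x(e_i',e_k')=-x_{ik}\) and \(x(e_i',e_j')=x_{ij}+\pos{x_{ik}}x_{kj}+x_{ik}\pos{x_{jk}}\). The latter is the mutated entry for each choice of signs of \(x_{ik},x_{kj}\). The change of basis has determinant \(-1\).
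\end{proof}

\section{The generators on admissible tournaments}\label{sec:gen}
The description of admissible tournaments in the next lemma is classical; see Knuth \cite{Knuth}. The invariance properties of \eqref{eq:alpha} are due to Fomin and Neville \cite{FN}. We include short proofs valid for real entries.

\begin{lem}[The cyclic order]\label{le:circle}
Let \(\Gamma\) be admissible. The orders \(<_k\) are cyclic shifts of one another. For an arrow \(i\to j\), we have \(i\to s\to j\) exactly when \(s\) lies strictly inside the cyclic interval from \(i\) to \(j\). All cyclic shifts of \(<_k\) give the same determinant \eqref{eq:alpha}.
\end{lem}
\begin{proof}
There are four tournaments on four vertices: the transitive one, the strongly connected one and two vortices. The three terms of \(x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}\) have a common sign precisely for the vortices. Reversing all arrows at one vertex therefore preserves admissibility. Do this at each in-neighbor of vertex~1. The result is admissible and has a source, so it is transitive. Represent it by vectors \(v_i\) in an open half-plane, with \(i\to j\) equivalent to \(\det(v_i,v_j)>0\). Negating the vectors of the reversed vertices gives a representation of \(\Gamma\) by the same rule. The counterclockwise order of these vectors has the first two properties.

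Moving the first vertex to the end multiplies its row in \(U+yU\T\) by \(-y\) and its column by \(-1/y\). The determinant is unchanged.
\end{proof}

\begin{lem}[Transport of the generators]\label{le:alpha}
If \(X\in O_\Gamma\) and \(\mu_kX\in O_{\Gamma'}\), with \(\Gamma\) and \(\Gamma'\) admissible, then \(\alpha^{\Gamma'}(\mu_kX)=\alpha^\Gamma(X)\).
\end{lem}
\begin{proof}
Build \(U\) from \(<_k\) and put \(\langle u,v\rangle=u\T Uv\). Note that \(U\T-U=X\). Use the basis \eqref{eq:basis}. If \(i\to k\), then \(\langle e_i',e_i\rangle=1\), while \(\langle e_i',e_s\rangle=0\) for \(s=k\) and for \(s<_ki\). If \(k\to j\), then \(e_j'=e_j\), and \(\langle e_j,e_s\rangle=0\) for \(s<_kj\). Thus the new Gram matrix \(U'\) is upper unitriangular in the order that lists \(k\), its old in-neighbors and its old out-neighbors. Arrows within these two groups do not change, so this order is a cyclic shift of \(<_k\) for \(\Gamma'\). By Lemma~\ref{le:pf}, \((U')\T-U'=\mu_kX\). Hence \(U'\) computes \(\alpha^{\Gamma'}(\mu_kX)\). It is congruent to \(U\) by a matrix of determinant \(-1\).
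\end{proof}

\begin{lem}[An open set that never meets a vortex]\label{le:fork}
Let \(W_0\) be the set of \(X\) in admissible open orthants with \(\min_{i\ne j}x_{ij}^2>2\max|x_{ij}|\). Let \(W\) be the union of their mutation classes. Then \(W\) is open, and \(\overline W\) is a mutation-stable subset of the union of the admissible open orthants.
\end{lem}
\begin{proof}
Call \(X\) an \emph{\(r\)-fork} if \(|x_{ij}|>2\) for all \(i\ne j\), the in-neighbors and the out-neighbors of \(r\) each span a transitive tournament (possibly empty), and \(x_{ji}>\max(x_{ir},x_{rj})\) whenever \(i\to r\to j\). Every directed triangle of an \(r\)-fork has the form \(i\to r\to j\to i\). Any other vertex \(s\) satisfies \(r\to s\to i\) or \(j\to s\to r\). So forks are admissible.

Let \(X\) be admissible with all \(|x_{ij}|>2\). Then \(\mu_kX\) is a \(k\)-fork provided that
\[
 x_{ij}+x_{ik}x_{kj}>\max(x_{ik},x_{kj})\quad\text{whenever } i\to k\to j .
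\]
This holds on \(W_0\) for every \(k\). It also holds for an \(r\)-fork when \(k\ne r\). Indeed, it is clear if \(i\to j\). If \(j\to i\), then \(r\in\{i,j\}\), so \(x_{ji}<\max(x_{ik},x_{kj})\), whereas \(x_{ik}x_{kj}\) exceeds twice this maximum. By induction along a mutation word without immediate repetitions, \(W\) consists of \(W_0\) and forks. The bounds \(|x_{ij}|\ge2\) keep \(\overline W\) in the same open orthants. The other assertions hold because mutations are homeomorphisms.
\end{proof}
Forks and their behavior under mutation are due to Warkentin \cite{War}. That they contain no vortex is also noted in \cite{EJLN}.

\section{Alternating mutations as a flow}\label{sec:flow}
Fix \(i\ne j\). On the half-space \(V_{ij}=\{x_{ij}>0\}\) we use the coordinates
\begin{equation}\label{eq:chart}
 h=x_{ij},\qquad z_s=(p_s,q_s)=(x_{is},x_{js}),\qquad
 \Pi_{k\ell}=hx_{k\ell}-p_kq_\ell+p_\ell q_k ,
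\end{equation}
where \(s\) and \(k<\ell\) run over the remaining vertices. We call the \(z_s\) the \emph{columns}. Mutation at \(i\), followed by the transposition of the labels \(i,j\), keeps \(h\) and applies to each column the map
\[
 T(p,q)=(q-h\pos{-p},\,-p).
\]
Each \(\Pi_{k\ell}\) is a principal Pfaffian containing \(i\) and \(j\). By Lemma~\ref{le:pf}, the map \(\mu_j\mu_i\) therefore fixes \(h\) and all \(\Pi_{k\ell}\), and it applies \(T^2\) to each column.

Consider the differential equation in the \((p,q)\)-plane
\begin{equation}\label{eq:ode}
 \dot z=M_-z\ \text{ if } p>0>q,\qquad \dot z=M_+z\ \text{ otherwise},\qquad
 M_\pm=\begin{pmatrix}\pm h&2\\-2&\mp h\end{pmatrix}.
\end{equation}
On an open half-axis the normal velocity is \(\dot p=2q\) or \(\dot q=-2p\) for both matrices. So solutions cross the axes transversally and clockwise. Also \(|\dot z|\le(h+2)|z|\). Joining solutions at the crossings gives a flow \(\varphi^t\), defined for all real \(t\) and continuous in \((h,t,z)\). It commutes with positive dilations.

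For \(h>2\) put \(\delta=\sqrt{h^2-4}\) and \(\tau=\delta^{-1}\log((h+\delta)/2)\). For \(h=2\cos\theta\) with \(0<\theta<\pi/2\) put
\[
 \delta=2\sqrt{-1}\,\sin\theta,\qquad \tau=\theta/|\delta|,\qquad \omega=(\pi+2\theta)/|\delta| .
\]

\begin{lem}[The planar flow]\label{le:plane}
For \(h\ne2\) we have \(T=\varphi^\tau\). If \(h>2\), a nonzero trajectory meets each half-axis at most once. If \(h<2\), every nonzero trajectory has period \(\omega\) and meets each half-axis once per period.
\end{lem}
\begin{proof}
For \(p\ge0\) the map \(T\) is the rotation \(J(p,q)=(q,-p)\). It takes the first quadrant to the fourth and the fourth to the third, and \(JM_\pm=M_\mp J\). For \(p\le0\) it is \(H=(M_++hI)/2\), which commutes with \(M_+\) and maps this half-plane onto \(q\ge0\). Hence \(T\) commutes with the flow.

Let \(\sigma(t)=\sinh(\delta t)/\delta\). From \(M_+^2=\delta^2I\) we get \(\exp(tM_+)=\sigma'(t)I+\sigma(t)M_+\). Since \(\sigma(\tau)=1/2\) and \(\sigma'(\tau)=h/2\),
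\[
 \exp(\tau M_+)=H,\qquad \exp(tM_+)(0,1)=(2\sigma(t),\,2\sigma(\tau-t)).
\]
The trajectory of \((0,1)\) thus crosses the first quadrant and reaches \((1,0)=T(0,1)\) at time \(\tau\). By commutation, \(T=\varphi^\tau\) on this whole trajectory and on its dilates. It passes through \((0,-1)\) and \((-1,0)\) at times \(2\tau\) and \(3\tau\), so the dilates cover all nonzero points outside the open second quadrant. Any other nonzero trajectory stays in that quadrant, and on it \(\varphi^\tau=H=T\).

At time \(2\tau+t\) the trajectory of \((0,1)\) is at \(-\exp(tM_+)(0,1)\), as long as the first coordinate \(-2\sigma(t)\) stays negative. For \(h>2\) this is so for all \(t>0\). A second visit to a half-axis would make the direction periodic, and is therefore impossible. For \(h<2\) the trajectory returns to \((0,1)\) at \(t=\pi/|\delta|\). It has then made one turn in total time \(\omega\), and its dilates fill the punctured plane.
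\end{proof}
The map \(T\) belongs to a family studied by Lagarias and Rains \cite{LR}, and a conserved quantity for such rank-two mutation maps was found by Machacek and Ovenhouse \cite{MO}. What matters for us is that \(\tau\) and \(\omega\) are the same for all columns.

\begin{defn}[The flow of an arrow]\label{def:flow}
The homeomorphism \(\Phi_{ij}^t\) of \(V_{ij}\) fixes \(h\) and all \(\Pi_{k\ell}\), and applies \(\varphi^t\) to each column.
\end{defn}
It acts by the same rule on every principal submatrix containing \(i,j\). Lemma~\ref{le:plane} gives
\begin{equation}\label{eq:time}
 \mu_j\mu_iX=\Phi_{ij}^{2\tau}X\qquad(X\in V_{ij},\ h\ne2).
\end{equation}

\begin{lem}[Algebraic arcs]\label{le:arcs}
Let \(X\in V_{ij}\) with \(h\ne2\). Put \(\mathcal I=\R\) if \(h>2\) and \(\mathcal I=[0,\omega)\) if \(h<2\). The function \(\exp(\delta t)\) is injective on \(\mathcal I\). One can divide \(\mathcal I\) into at most \(4n\) intervals, on each of which the entries of \(\Phi_{ij}^tX\) are Laurent polynomials in \(\exp(\delta t)\) with exponents between \(-2\) and \(2\).
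\end{lem}
\begin{proof}
Injectivity for \(h<2\) follows from \(|\delta|\omega<2\pi\). Cut \(\mathcal I\) at the times when a nonzero column meets an axis; there are at most \(4(n-2)\) of them. Between cuts each column is a linear combination of \(\exp(\pm\delta t)\). By \eqref{eq:chart} the remaining entries have degree at most two in the columns.
\end{proof}

For an \(n\times n\) matrix \(A\), let \(L_A\) be the derivation with \(L_A\,x(u,v)=x(Au,v)+x(u,Av)\). Then \([L_A,L_B]=L_{[A,B]}\) and \(L_A\Pf=(\operatorname{tr}A)\Pf\). Write \(L_{ab}\) for \(L_A\) with \(A=e_be_a\T\); this derivation replaces the index \(a\) by \(b\). We identify derivations of \(\A\) with polynomial vector fields.

\begin{lem}[Velocity on an orthant]\label{le:D}
Let \(i\to j\) in \(\Gamma\). On \(O_\Gamma\) the velocity of \(\Phi_{ij}^t\) is \(D_{ij}=2R_{ij}+Q_{ij}\), where
\begin{equation}\label{eq:D}
 R_{ij}=L_{ij}-L_{ji},\qquad
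 Q_{ij}=x_{ij}(L_{ii}-L_{jj})-2\sum_{s:\ i\to s\to j}(x_{js}L_{si}+x_{is}L_{sj}).
\end{equation}
We have \(D_{ij}\Pf=0\), and the flows preserve \(\Pf\).
\end{lem}
\begin{proof}
Let \(\varepsilon_s=-1\) if \(i\to s\to j\) and \(\varepsilon_s=1\) otherwise. Equations \eqref{eq:ode} and \(\dot\Pi_{k\ell}=0\) give
\[
 \dot h=0,\quad \dot p_s=\varepsilon_shp_s+2q_s,\quad \dot q_s=-2p_s-\varepsilon_shq_s,\quad
 \dot x_{k\ell}=(\varepsilon_k-\varepsilon_\ell)(p_kq_\ell+q_kp_\ell).
\]
The derivation \(2R_{ij}+Q_{ij}\) takes the same values on these coordinates. It is an \(\A\)-linear combination of derivations \(L_A\) with \(\operatorname{tr}A=0\), so it kills \(\Pf\). Every trajectory is a concatenation of integral curves of such fields.
\end{proof}
For \(n=4\) these are the six derivations of \cite{Ch2}. They depend on \(\Gamma\), which will always be clear from the context.

\section{Differential equations on a branch}\label{sec:eq}
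In \cite{Ch2} the equations are obtained from a point whose whole orbit lies in the interiors of pieces. Our pieces may be countable, so we bound the number of mutations in advance and count zeros.

\begin{lem}[Equations on an essential piece]\label{le:count}
If \(S\) is essential, then \(D_{ij}P_S=0\) for every arrow \(i\to j\) of \(\Gamma(S)\).
\end{lem}
\begin{proof}
Let \(\nu\) be the number of pieces, let \(d\ge1\) bound the degrees of the numerators and denominators of the branches, and put \(r_0=16dn\nu\). Sort the points of \(S\) by the sequence of pieces that they visit during \(2r_0\) alternating mutations at \(i,j,i,j,\ldots\). There are finitely many classes, so one class \(S^*\) is Zariski dense. Its successive images are Zariski dense too, so its sequence is a walk in the transition graph. Let \(S_r\) be the piece reached after \(2r\) steps. By \eqref{eq:edge},
\begin{equation}\label{eq:near}
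 P_S=P_{S_r}\circ(\mu_j\mu_i)^r\qquad(0\le r\le r_0)
\end{equation}
on a neighborhood in \(V\) of each point of \(S^*\).

Suppose \(D_{ij}P_S\ne0\). For \(h<2\) the ratio \(2\tau/\omega=2\theta/(\pi+2\theta)\) is a bounded, strictly monotone function of \(h\). It is thus a fraction with denominator at most \(r_0\) for only finitely many \(h\). Choose \(X\in S^*\) with \(D_{ij}P_S(X)\ne0\), and with \(h\) different from these values and from \(2\). The times \(2r\tau\), \(0\le r\le r_0\), taken modulo \(\omega\) if \(h<2\), are \(r_0+1\) distinct points of \(\mathcal I\).

By \eqref{eq:time} and \eqref{eq:near}, the function \(t\mapsto P_{S_r}(\Phi_{ij}^tX)-F(X)\) vanishes at \(t=2r\tau\) with derivative \(D_{ij}P_S(X)\ne0\). Write \(P_{S_r}=g_1/g_2\). On the interval of Lemma~\ref{le:arcs} containing this time, \((g_1-F(X)g_2)(\Phi_{ij}^tX)\) is therefore a nonzero Laurent polynomial in \(\exp(\delta t)\). Its exponents lie between \(-2d\) and \(2d\), so it has at most \(4d\) zeros. There are \(\nu\) branches and at most \(4n\) intervals. Together they account for at most \(r_0\) times, a contradiction.
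\end{proof}

\begin{lem}[No cofactors]\label{le:darboux}
If a nonzero \(g\in\A\) divides \(D_{ij}g\), then \(D_{ij}g=0\). If \(D_{ij}\) kills a rational function, it kills the numerator and the denominator of its reduced form.
\end{lem}
\begin{proof}
Let \(D_{ij}g=\kappa g\). Regard \(g\) and \(\kappa\) as polynomials in the columns over the field generated by \(h\) and the \(\Pi_{k\ell}\). The derivation is linear over this field and preserves each homogeneous component. Hence \(\kappa\) lies in the field and is an eigenvalue of \(D_{ij}\). The eigenvalues of \(M_\pm\) are \(\pm\sqrt{h^2-4}\), so \(\kappa\) is an integer multiple of \(\sqrt{h^2-4}\). This root is not in the field, and so \(\kappa=0\). If \(g_1,g_2\) are coprime and \(g_2D_{ij}g_1=g_1D_{ij}g_2\), then each of them divides its own derivative.
\end{proof}

\section{The kernel on an admissible tournament}\label{sec:adm}
Grade polynomials by degree, and derivations by the amount by which they raise the degree. The \emph{initial part} of either is its nonzero homogeneous component of least degree. Thus the initial part of \(D_{ij}\) is \(2R_{ij}\), and the \(R_{ij}\) span the \(L_A\) with \(A\in\mathfrak{so}_n\). If \(DP=0\), then the initial part of \(D\) kills the initial part of \(P\).

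Let \(m=\lfloor n/2\rfloor\). For \(\lambda\in\R^m\), let \(X(\lambda)\) be the matrix with \(x_{2a-1,2a}=\lambda_a\) and no other nonzero entries above the diagonal.

\begin{lem}[Admissible kernel]\label{le:adm}
For admissible \(\Gamma\), the common kernel of the \(D_{ij}\) in \(\A\) is \(\RG\).
\end{lem}
\begin{proof}
Fix an arrow \(i\to j\) and build \(U\) from the cyclic shift that starts at \(i\). By Lemma~\ref{le:circle}, \(i\to s\to j\) means \(i<s<j\) in this order. Formula \eqref{eq:D} says that \(D_{ij}X=A\T X+XA\), where
\[
 Ae_i=he_i+2e_j,\qquad Ae_j=-2e_i-he_j,\qquad Ae_s=-2(q_se_i+p_se_j)\quad(i<s<j),
\]
and \(Ae_s=0\) for \(s>j\). The matrix \(G=A\T U+UA\) is strictly upper triangular. Indeed, its rows after \(j\) vanish, and for \(r,s\) strictly between \(i\) and \(j\),
\begin{align*}
 G_{ii}&=h+(h-2h),& G_{jj}&=(2h-h)-h,& G_{ji}&=-2+2,\\
 G_{si}&=-2q_s+2q_s,& G_{js}&=2p_s-2p_s,& G_{sr}&=2q_sp_r-2q_sp_r .
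\end{align*}
Since \(G\T-G=D_{ij}X\), it follows that \(G=D_{ij}U\). So \(D_{ij}\) multiplies \(\det(U+yU\T)\) by \(2\operatorname{tr}A=0\). Thus \(\RG\) lies in the kernel.

At \(X(\lambda)\) the determinant \eqref{eq:alpha} equals \((1+y)^{n-2m}\prod_a((1+y)^2-y\lambda_a^2)\). Hence \(\alpha_r^\Gamma(X(\lambda))\) is the \(r\)-th elementary symmetric function of the \(\lambda_a^2\). For even \(n\) we also have \(\Pf X(\lambda)=\lambda_1\cdots\lambda_m\).

Let \(P\ne0\) lie in the kernel. Its initial part \(P_0\) is \(SO(n)\)-invariant. Every \(SO(n)\)-orbit contains some \(X(\lambda)\), so \(P_0(X(\lambda))\) is nonzero and is the initial part of \(P(X(\lambda))\). In particular, restriction to the matrices \(X(\lambda)\) is injective on the kernel. The polynomial \(P_0(X(\lambda))\) is unchanged by permutations of the \(\lambda_a\) and by changing two signs, and for odd \(n\) by changing one sign. It is therefore a polynomial in the restrictions just computed. Subtract the corresponding element of \(\RG\) from \(P\). This deletes one homogeneous component of \(P(X(\lambda))\) and leaves the others alone. After finitely many steps the restriction is zero, and injectivity gives \(P\in\RG\).
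\end{proof}
This ring is the Poisson center found by Bondal on unitriangular matrices \cite[Theorem~5.1]{Bondal}; for \(n=4\) the two systems of equations are identified in \cite{Ch2}. The proof above makes no use of the bracket.

\section{One commutator at a vortex}\label{sec:vortex}
Put \(N_0=N-1\) for even \(n\) and \(N_0=N\) for odd \(n\). Choosing a symplectic basis and rescaling one basis vector shows that a matrix \(X\) of rank \(2m\) is \(SL_n(\R)\)-congruent to
\begin{equation}\label{eq:normal}
 X(\Pf X,1,\ldots,1)\quad(n\text{ even}),\qquad X(1,\ldots,1)\quad(n\text{ odd}).
\end{equation}
Consequently the \(L_A\) with \(A\in\mathfrak{sl}_n\) have rank \(N_0\) over the field of rational functions, and their common kernel in \(\A\) is \(\R[\Pf]\).

\begin{lem}[Vortex kernel]\label{le:vortex}
Let \(\Gamma\) contain a vortex. The common kernel of the \(D_{ij}\) in \(\A\) is \(\R[\Pf]\). Among the \(D_{ij}\) and their iterated brackets there are \(N_0\) fields that are linearly independent over the rational functions.
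\end{lem}
\begin{proof}
Let \(\mathfrak g\) be the complex Lie algebra generated by the \(D_{ij}\), and \(\mathfrak g_0\) the complex span of the initial parts of its elements. The bracket of two initial parts is zero or the initial part of the bracket. So \(\mathfrak g_0\) is a Lie algebra, and it contains all \(R_{ij}\).

Define a linear map \(\Lambda\) from \(S^2\CC^n\otimes S^2\CC^n\) to derivations by polarizing
\[
 \Lambda(u^2\otimes w^2)=x(w,u)\,L_{wu\T}.
\]
For skew-symmetric \(A\) we have \([A,wu\T]=(Aw)u\T+w(Au)\T\), and hence \([L_A,\Lambda(\xi)]=\Lambda(A\xi)\) for the natural action on tensors. In this notation
\[
 Q_{ij}=x_{ij}(L_{ii}-L_{jj})-4\sum_{s:\ i\to s\to j}\Lambda(e_s^2\otimes e_ie_j).
\]

Label the vortex as the triangle \(1\to2\to3\to1\) with sink \(4\), or as the triangle \(1\to2\to4\to1\) with source \(3\). In both cases \(1\to2\) and \(3\to4\). Neither \(s=3\) nor \(s=4\) occurs in the sum for \(Q_{12}\), so \([Q_{12},R_{34}]=0\). Exactly one of \(s=1,2\) occurs in the sum for \(Q_{34}\), and \(R_{12}\) commutes with all the other terms of \(Q_{34}\). The matrix of \(R_{12}\) sends \(e_1\) to \(e_2\) and \(e_2\) to \(-e_1\), so it acts by
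\[
 e_1^2\mapsto2e_1e_2,\qquad e_2^2\mapsto-2e_1e_2,\qquad e_1e_2\mapsto e_2^2-e_1^2 .
\]
Since \([R_{12},R_{34}]=0\), we obtain
\[
 [D_{12},D_{34}]=\pm16\,\Lambda(e_1e_2\otimes e_3e_4)+[Q_{12},Q_{34}].
\]
The two terms have degrees one and two. Thus \(\Lambda(e_1e_2\otimes e_3e_4)\in\mathfrak g_0\). Taking brackets with \(R_{12}\) and \(R_{34}\) shows that \(\mathfrak g_0\) contains the image under \(\Lambda\) of
\[
 \operatorname{span}(e_1e_2,\ e_1^2-e_2^2)\otimes\operatorname{span}(e_3e_4,\ e_3^2-e_4^2).
\]
This space contains \(u^2\otimes w^2\) for \(u=e_1+\sqrt{-1}\,e_2\) and \(w=e_3+\sqrt{-1}\,e_4\). So a nonzero polynomial multiple of \(L_{wu\T}\) belongs to \(\mathfrak g_0\).

The span of \(\mathfrak g_0\) over the complex rational functions is closed under brackets. The traceless constant matrices \(A\) with \(L_A\) in this span therefore form a Lie algebra. It contains \(\mathfrak{so}_n(\CC)\) and the traceless matrix \(wu\T\), which is not skew-symmetric. The \(\mathfrak{so}_n(\CC)\)-module \(\mathfrak{sl}_n/\mathfrak{so}_n\) of traceless symmetric matrices is irreducible. Hence this Lie algebra is all of \(\mathfrak{sl}_n(\CC)\).

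It follows that \(\mathfrak g_0\) has rank at least \(N_0\). So has \(\mathfrak g\), because a nonzero minor formed from initial parts is the initial part of the corresponding minor. This proves the second assertion. If \(P\ne0\) lies in the kernel, its initial part is killed by \(\mathfrak g_0\), hence by all \(L_A\) with \(A\in\mathfrak{sl}_n\). It thus belongs to \(\R[\Pf]\), which is in the kernel by Lemma~\ref{le:D}. Subtract it and use induction on the number of homogeneous components of \(P\).
\end{proof}

\begin{lem}[Tangent hypersurfaces]\label{le:hyp}
Let \(\Gamma\) contain a vortex, and let \(\Sigma\subset O_\Gamma\) be a nonempty connected \(C^2\) hypersurface tangent to all the \(D_{ij}\). Then \(n\) is even and \(\Pf\) is constant on \(\Sigma\).
\end{lem}
\begin{proof}
All iterated brackets are tangent to \(\Sigma\) and kill \(\Pf\). Let \(g\in\A\) be a nonzero minor of order \(N_0\) of the fields given by Lemma~\ref{le:vortex}. If \(g\ne0\) at a point of \(\Sigma\), then \(n\) is even and these fields span the tangent space there. So \(d(\Pf|_\Sigma)=0\) at that point.

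Suppose instead that \(g\) vanishes on a nonempty open part of \(\Sigma\). Some irreducible factor \(g_1\) vanishes on a smaller open part, and by tangency so do all \(D_{ij}g_1\). The common zeros of two coprime polynomials have dimension at most \(N-2\). Hence \(g_1\) divides each \(D_{ij}g_1\), and \(g_1\in\R[\Pf]\) by Lemmas~\ref{le:darboux} and~\ref{le:vortex}. Again \(n\) is even, and \(\Pf\) is locally constant on the smaller part. Thus \(d(\Pf|_\Sigma)\) vanishes on a dense subset of \(\Sigma\), and so everywhere.
\end{proof}

\section{Flowing to a vortex}\label{sec:steer}
\begin{lem}[Reaching a vortex]\label{le:steer}
Let \(X\) lie in an open orthant and have a nonzero principal Pfaffian of order four. Some finite composition of maps \(\Phi_{ij}^t\) takes \(X\) to a matrix containing a vortex.
\end{lem}
\begin{proof}
We use only the flows of arrows among the four vertices, so we may assume that \(n=4\) and \(\Pf X\ne0\). Denote \(x_{12},x_{13},x_{14},x_{23},x_{24},x_{34}\) by \(a,b,c,d,e,f\). Call a labelling \emph{standard} if \(a,b,d,e,f>0\) and \(c\ne0\). The transitive tournament has a standard labelling with \(c>0\), and the strongly connected one has one with \(c<0\). So we may start from a standard labelling.

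Suppose first that
\begin{equation}\label{eq:good}
 c\,(af-be)>0 .
\end{equation}
Run \(\Phi_{23}^t\) forward. Its columns are \((-a,-b)\) and \((e,f)\). While \(b,f>0\), the entries \(c,d\) are constant, and so is \(af-be=\Pf-cd\). The entries \(a,e\) increase, and \(\dot b\le-2a\), \(\dot f\le-2e\). Hence \(b\) or \(f\) reaches zero. If \(c>0\), then \(af>be\), so \(b\) changes sign while \(f>0\). This produces the triangle \(1\to2\to3\to1\) with sink \(4\). If \(c<0\), then \(af<be\), so \(f\) changes sign while \(b>0\). This produces the triangle \(1\to2\to4\to1\) with sink \(3\).

It remains to reach a standard labelling satisfying \eqref{eq:good}. Run \(\Phi_{12}^t\) forward, with columns \((b,d)\) and \((c,e)\), until the first time \(t_0\) at which \(de=0\). Up to that time \(a,f\) are constant, \(b\) increases and \(\dot d\le-2b\), so \(t_0\) is finite. Since the axes are crossed clockwise, \(c\) can change sign only from negative to positive.

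If \(e(t_0)=0\), then \(c(t_0)>0\) and \(be=0<af\) at \(t_0\). So \eqref{eq:good} holds just before \(t_0\). Otherwise \(d(t_0)=0\) and \(e(t_0)>0\), and at that time \(af-be=\Pf\ne0\). Just after \(t_0\) we have \(d<0\), and transposing the labels \(2,3\) makes \(a,b,d,e,f\) positive again. The transposition keeps \(c\) and exchanges \(af\) with \(be\). If \(c(t_0)\ne0\), then \eqref{eq:good} therefore holds either just before \(t_0\) or, in the new labelling, just after it. If \(c(t_0)=0\), then just after \(t_0\) the new labelling is standard with \(c>0\). Repeat the step from there. Now \(c\) stays positive, so this last case cannot recur.
\end{proof}

\section{Definable invariant sets}\label{sec:tame}
Here ``definable'' refers to a fixed o-minimal expansion of the real field; the reader may take it to mean ``semialgebraic''. We use the following facts from \cite{vdD}.
\begin{itemize}
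\item A definable function of one variable is continuous and monotone on each of finitely many intervals, which cover its domain up to a finite set.
\item Given finitely many definable subsets of \(V\), there is a finite partition of \(V\) into cells such that each of the subsets is a union of cells. The cells can be taken to be definable connected \(C^2\) submanifolds.
\item A nonempty definable set \(E\) satisfies \(\dim(\overline E\setminus E)<\dim E\). The boundary of a definable subset of \(V\) is nowhere dense.
\end{itemize}

\begin{lem}[From mutations to flows]\label{le:const}
Let \(F\colon V\to\R\) be definable and mutation-invariant. Let \(X\in V_{ij}\), and suppose that \(h\notin2\cos(\pi\mathbb Q)\). Then \(F(\Phi_{ij}^tX)\) does not depend on \(t\).
\end{lem}
\begin{proof}
By \eqref{eq:time}, the function \(\gamma(t)=F(\Phi_{ij}^tX)\) has period \(2\tau\). If \(h>2\), then for large \(t\) it is a definable function of \(\exp(\delta t)\) by Lemma~\ref{le:arcs}. It is thus eventually monotone, and being periodic it is constant. If \(h<2\), it also has period \(\omega\), and \(2\tau/\omega\) is irrational. So its periods are dense in \(\R\). On a short interval \(\gamma\) is a definable function of \(\tan(|\delta|t/2)\), and therefore it has a point of continuity. A function with dense periods and a point of continuity is constant.
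\end{proof}
For \(h<2\) this is the device by which Goldman passes from Dehn twists to twist flows \cite{Gold}. For \(h>2\) there is no recurrence, and monotonicity takes its place.

\begin{lem}[Walls of an invariant set]\label{le:wall}
Let \(n\ge4\), and let \(E\subseteq V\) be definable and mutation-stable. Put
\[
 E_+=\overline{\Int E},\qquad E_-=\overline{\Int(V\setminus E)},\qquad B=E_+\cap E_- .
\]
Then \(V=E_+\cup E_-\). The set \(B\) is empty for odd \(n\), and \(\Pf(B)\) is finite for even \(n\).
\end{lem}
\begin{proof}
The boundary of \(E\) is nowhere dense and contains \(B\). So \(V=E_+\cup E_-\), and a point lies in \(E_+\) exactly when \(E\) is nonmeagre in each of its neighborhoods. The same holds for \(E_-\) and \(V\setminus E\). By Lemma~\ref{le:const}, applied to the indicator function of \(E\), the homeomorphism \(\Phi_{ij}^t\) preserves \(E\) outside countably many hyperplanes \(h=\mathrm{const}\). It therefore preserves \(E_\pm\cap V_{ij}\). Thus \(B\) is invariant under all the flows, with no exceptional values of \(h\).

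If an open ball is centered at a point of \(B\), then its complement to \(B\) is divided by \(E_+\) and \(E_-\) into two nonempty relatively closed parts. Finitely many submanifolds of codimension at least two cannot disconnect a ball. So \(B\) has dimension \(N-1\) near each of its points. Take a cell decomposition compatible with \(B\) and with the coordinate hyperplanes. Call the \((N-1)\)-dimensional cells contained in \(B\) \emph{walls}. Their union is dense in \(B\).

A dense subset of each wall \(\Sigma\) avoids the closures of the other cells of \(B\), and near a point of this subset \(B\) coincides with \(\Sigma\). A trajectory through such a point stays in \(\Sigma\) for a short time. This has two consequences. First, \(\Sigma\) does not lie in a hyperplane \(x_{ik}=0\). Otherwise we could choose the point with all other entries above the diagonal nonzero, and the flow of the arrow between \(i\) and any third vertex would cross the hyperplane. Second, \(\Sigma\), which thus lies in an open orthant, is tangent to the \(D_{ij}\) of that orthant.

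Let \(V'\) be the open set of matrices containing a vortex. The walls in \(V'\) are finite in number and dense in \(B\cap V'\). By Lemma~\ref{le:hyp}, the set \(B\cap V'\) is empty for odd \(n\), and \(Z=\Pf(B\cap V')\) is finite for even \(n\).

By Lemma~\ref{le:steer}, a point of a wall with a nonzero principal Pfaffian of order four is carried into \(B\cap V'\), with \(\Pf\) unchanged. For even \(n\) this applies to every point of a wall with \(\Pf\ne0\). By density, \(\Pf(B)\subseteq Z\cup\{0\}\). For odd \(n\ge5\) it applies to some point of every wall, because the Pfaffians on \(\{1,2,3,4\}\) and \(\{1,2,3,5\}\) are coprime. So there are no walls, and \(B\) is empty.
\end{proof}

\section{Proofs of the theorems}\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Let \(S\) be essential. By Lemmas~\ref{le:count} and~\ref{le:darboux}, the reduced numerator and denominator of \(P_S\) are killed by all the \(D_{ij}\) of \(\Gamma(S)\). By Lemmas~\ref{le:adm} and~\ref{le:vortex} they belong to \(\mathcal R_{\Gamma(S)}\). In particular, a polynomial branch belongs to this ring.

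Suppose that \(\Gamma(S)\) contains a vortex, so that \(P_S=\Psi(\Pf)\). By \eqref{eq:edge} and Lemma~\ref{le:pf}, each neighbor of \(S\) has the branch \(\Psi(-\Pf)\). By induction, every branch of the component is \(\Psi(\pm\Pf)\). If one of them is a polynomial, then all are by \eqref{eq:edge}, and \(\Psi\) can be taken to be a polynomial.

If the whole component is admissible, then \(P_S=\Psi(\Pf,\alpha^{\Gamma(S)})\). Along an edge from \(S\) to \(S'\), the identity of Lemma~\ref{le:alpha} holds on a Zariski dense set, and so it holds for the formula of the mutation. With \eqref{eq:edge} and Lemma~\ref{le:pf} this gives \(P_{S'}=\Psi(-\Pf,\alpha^{\Gamma(S')})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Choose \(\eta=\pm1\) and a nonempty open cone \(C\subseteq O_\Gamma\) on which \(\eta\Pf\ge0\). If \(\Gamma\) contains a vortex and \(P=\Psi(\Pf)\), take \(F=\Psi(\eta|\Pf|)\). Its pieces are the closure of \(\{\Pf>0\}\) and the complement of this closure, and \(F=P\) on \(C\).

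Let \(\Gamma\) be admissible and \(P=\Psi(\Pf,\alpha^\Gamma)\). With \(W\) as in Lemma~\ref{le:fork}, put
\[
 F=\Psi(\eta|\Pf|,\alpha^{\Gamma'})\ \text{ on }\overline W\cap O_{\Gamma'},\qquad F=0\ \text{ on }V\setminus\overline W .
\]
This function is invariant by Lemmas~\ref{le:pf}, \ref{le:alpha} and~\ref{le:fork}. Divide each \(\overline W\cap O_{\Gamma'}\) into the closure of \(W\cap O_{\Gamma'}\cap\{\Pf>0\}\) and the remainder, which is relatively open in \(\overline W\). Both parts lie in the closures of their interiors, as does the open set \(V\setminus\overline W\). On each of them \(F\) is a polynomial. Finally, \(F=P\) on \(W_0\cap C\).

Both \(C\) and, in the admissible case, \(W_0\cap C\) contain all large dilates of a closed ball in \(C\). They thus contain arbitrarily large cubes, and their integer points are Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tame}]
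A mutation preserves both the values of \(F\) and its points of continuity. By Lemma~\ref{le:pf} we may therefore assume that \(\Pf X=\Pf X'=c\). Suppose that \(F(X)<y<F(X')\) for some \(y\), and apply Lemma~\ref{le:wall} to \(E=\{F<y\}\). Then \(X\in\Int E\) and \(X'\in\Int(V\setminus E)\). For odd \(n\), the disjoint nonempty closed sets \(E_\pm\) would cover \(V\), which is impossible.

For even \(n\), choose \(\epsilon>0\) such that the interval \((c,c+\epsilon)\) misses \(\Pf(B)\cup\{0\}\). By \eqref{eq:normal}, the set \(Y=\{c<\Pf<c+\epsilon\}\) is a continuous image of \(SL_n(\R)\times(c,c+\epsilon)\), so it is connected. The Pfaffian is nonconstant and has degree at most one in each entry. It is thus harmonic and has no local maximum. Hence \(Y\) meets every neighborhood of \(X\) and of \(X'\), and so it meets both \(E_+\) and \(E_-\). These closed sets cover \(Y\) and have no common point in it, a contradiction.
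\end{proof}

\begin{cor}[Semialgebraic or continuous gluing]\label{cor:glue}
Let \(n\ge4\), and let \(F\) be a finite-piece invariant on \(V\) with polynomial branches.
\begin{enumerate}
\item If the pieces are semialgebraic, the branches on all essential pieces lie in \(\R[\Pf]\).
\item If \(F\) is continuous, it is a function of \(\det X\) on all of \(V\).
\item If \(F\) is given by one polynomial on each open orthant, these are all the same polynomial in \(\det X\).
\end{enumerate}
\end{cor}
\begin{proof}
An essential semialgebraic piece has nonempty interior. There its branch is a function of the determinant by Theorem~\ref{th:tame}. The branch is therefore killed by all \(L_A\) with \(A\in\mathfrak{sl}_n\), which proves (1).

For (2), remove from \(V\) the points where two distinct branches agree. On each of the finitely many remaining connected components, the continuous function \(F\) is a single polynomial. Its graph is thus the closure of a semialgebraic set, and Theorem~\ref{th:tame} applies.

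For (3), the proofs above need a definable function, so let \(F_1\) be given at each point by the lower limit of \(F\) along the union of the open orthants. It is semialgebraic and equals \(F\) on that union. It is invariant, because the same lower limit is obtained along the dense set of points \(X\) for which both \(X\) and \(\mu_kX\) lie in open orthants. For odd \(n\), Theorem~\ref{th:tame} makes \(F_1\) constant on the open orthants. For even \(n\), it gives \(F=\Psi_\Gamma(\Pf)\) on \(O_\Gamma\) as in (1), with \(\Psi_\Gamma(s)=f(s^2)\) on \(\Pf(O_\Gamma)\) for one function \(f\). Each set \(\Pf(O_\Gamma)\) contains a half-line. On the orthant where \(x_{ij}>0\) for all \(i<j\) it is the whole line, since \(\Pf\) has monomials of both signs. So the \(\Psi_\Gamma\) coincide and are even.
\end{proof}
Part (3) extends the theorem of \cite{Ch1} from \(n=4\) to all \(n\ge4\).

\end{document}
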